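\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{ques}[thm]{Question}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathbb O}}
\newcommand{\St}{{\mathcal P}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title{Steiner systems and designs on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

A {\it $t$-design} is a set $X$ with a collection of subsets, called
{\it blocks}, such that any $t$ distinct points lie on exactly
$\lambda$ blocks. It is a {\it Steiner system} if $\lambda=1$.
The lines of a projective space give an example with $t=2$ and the
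circles on a sphere give one with $t=3$. One would like to know
which other manifolds carry designs, and whether $t\geq 4$ is possible.

As long as $X$ is merely a set, $t$ is unrestricted.
Nontrivial finite designs exist for every $t$ by \cite{Tei87}, finite Steiner
systems by \cite{Kee14}, and infinite ones can be built by transfinite
induction \cite{BC94}. For blocks that move continuously, restrictions
have been found in some special situations.
\begin{itemize}
\item The lines of a compact, connected, finite dimensional projective
plane are homotopy equivalent to spheres of dimension $1,2,4$ or $8$; see
\cite{Low83} and \cite[Chap.5]{CPP95}.
\item The point space of a locally compact, connected, finite dimensional
M\"obius plane is $S^2$. This is deduced in \cite{BHL80} from
the study of ovals in projective planes.
\item Some designs whose blocks are linear spaces come from continuous
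vector products. The dimensions in which these exist were determined
in \cite{Eck43, Whi63}. There are two sporadic cases, on $\R^7$ and on $\R^8$.
\end{itemize}

The first two results rest on the incidence axioms of a plane, which make
the blocks half dimensional. They leave open what happens
in other codimensions, for $\lambda>1$, or for $t\geq 4$.

Theorem \ref{main.thm} answers these questions for locally trivial
families of positive dimensional manifolds. There are no designs with $t\geq 4$.
For $t=3$, and for compact designs with $t=2$, only two possibilities occur
besides those modeled on circles and lines. Both are 6-dimensional and
both are realized using the octonions.

The proof looks at the blocks through $t-1$ given points. They form a fiber
bundle in which every given point defines a section. These sections
get contracted to points of a manifold, so their Euler classes are nonzero.
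It turns out that there is room for at most two such sections.

\begin{defn}\label{design.defn}
Manifolds are topological, Hausdorff, second countable and without boundary.
Let $F_j(X)\subset X^j$ be the space of ordered $j$-tuples of distinct points.

Let $X$ be a connected $n$-manifold and $B$ a connected $k$-manifold where
$0<k<n$. A {\it family of blocks} of type $B$ in $X$ is a diagram
$$
M\stackrel{\pi}{\longleftarrow} I\stackrel{e}{\longrightarrow} X
$$
of metrizable spaces and continuous maps, where $\pi$ is a locally trivial
bundle with fiber $B$ and $e$ is injective on each fiber of $\pi$.
Let $Y_j\subset F_j(I)$ consist of the tuples that lie in a single fiber of
$\pi$. Then $e$ induces maps
$$
e_j:Y_j\to F_j(X).
$$
The family is a {\it $t$-design of index $\lambda$} if $e_t$ is a covering map
of finite degree $\lambda\geq 1$. That is, there are $\lambda$ blocks through
any $t$ distinct points and they depend continuously on the points.
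We call the design {\it compact} if $I$ is compact.

If $M$ is a manifold and there is exactly one block through any $t$ distinct
points, then $e_t$ is a continuous bijection between manifolds, hence a
homeomorphism. So, in this case, the covering condition is automatic.
\end{defn}

The classification is as follows; $\cong$ denotes homeomorphism when
applied to spaces.

\begin{thm}\label{main.thm}
Consider a $t$-design on $X$ with blocks of type $B$, where $t\geq 2$.
If $t=2$, assume that the design is compact.
Then $t\leq 3$ and one of the following holds.
\smallskip

\noindent (3-designs)
\begin{enumerate}
\item $B\cong S^1$ and $X\cong S^n$.
\item $B\cong S^2$ and $X\cong S^6$.
\end{enumerate}
(2-designs with $\pi_1(X)=\Z/2$)
\begin{enumerate}\setcounter{enumi}{2}
\item $B\cong S^1$ and $X$ is the quotient of $S^n$ by a free involution.
\item $B\cong \R\PP^2$ and $X$ is the quotient of $S^6$ by a free involution.
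\end{enumerate}
(2-designs with $\pi_1(X)=1$)
\begin{enumerate}\setcounter{enumi}{4}
\item $B\cong S^k$ with $k\in\{2,4\}$, $n=kr$ and
$H^*(X,\Z)=\Z[h]/(h^{r+1})$ where $\deg h=k$.
\item $B\cong S^8$, $n=16$ and $H^*(X,\Z)=\Z[h]/(h^3)$ where $\deg h=8$.
\end{enumerate}
Each of these cases is realized by a Steiner system, in all the dimensions
listed.
\end{thm}

\begin{say}[Comments]
For $t\geq 3$ nothing is assumed to be compact. In particular,
there is no 3-design on $\R^n$. Families with one member through $t$
{\it general} points are plentiful, for instance plane conics for $t=5$.
By the theorem, such a family has to degenerate somewhere once $t\geq 4$.

Connectedness of $B$ is no restriction for Steiner systems. Indeed,
the tuples contained in one component of a block form a nonempty, open and
closed subset of $Y_t\cong F_t(X)$, and $F_t(X)$ is connected.

We also show that, if $k\geq 2$, then every connected component of $M$
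gives a Steiner system. Thus a design of higher index is a union of Steiner systems.

The results on planes quoted above do not assume that the blocks
are manifolds. So Theorem \ref{main.thm} asks for more regularity
than they do, but for fewer incidence properties. Also, it describes $X$ and $B$,
not the designs themselves.

Some of the ingredients are classical. That small spheres in the blocks
fiber a small sphere in $X$, so that the theorem of \cite{Ada60} applies,
is familiar from the theory of planes \cite{CPP95}. The use of
reduced powers in Lemma \ref{odd.lem} is modeled on the proof in \cite{BS53}
that $S^2$ and $S^6$ are the only almost complex spheres.
Obstructions to fibering homogeneous spaces are studied in \cite{Sch81};
Section \ref{sph.sec} is a result of this type for the unit tangent bundle
of a sphere.
\end{say}

\begin{say}[Proving that (\ref{main.thm}.1--6) occur]
Circles on the round $S^n$ give (\ref{main.thm}.1). Lines in
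$\R\PP^n$, ${\mathbb C}\PP^r$, ${\mathbb H}\PP^r$ and $\OO\PP^2$ give
(\ref{main.thm}.3) and (\ref{main.thm}.5--6).

For the other two we use the following facts from \cite[Sec.IV.1]{HL82}.
A 3-dimensional subspace of $\operatorname{Im}\OO=\R^7$ is {\it associative}
if it is closed under the cross product. These form a compact 8-manifold and
every 2-dimensional subspace is contained in exactly one of them.
A 4-dimensional subspace of $\OO=\R^8$ is {\it Cayley} if it is closed under
the triple cross product. These form a compact 12-manifold and every
3-dimensional subspace is contained in exactly one of them.

The associative subspaces thus give a Steiner system of planes in $\R\PP^6$,
which is (\ref{main.thm}.4). It was considered as a real analog of the Fano
plane in \cite{vdN20}.

Now fix a quadratic form of signature $(7,1)$ on $\R^8$ and let
$X\cong S^6$ be its zero set in $\R\PP^7$. Any 3 distinct points of $X$ span
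a subspace of signature $(2,1)$, hence the Cayley subspace $L$ that contains them
has signature $(3,1)$. The Cayley subspaces of this signature form a manifold $M$
and the 2-spheres $\PP(L)\cap X$ form a smooth bundle over it.
This gives (\ref{main.thm}.2). \qed
\end{say}

\subsection*{Open problems}{\ }
\medskip

Our arguments need positive dimensional blocks. For finite blocks,
Definition \ref{design.defn} still makes sense if $B$ is taken to be a set with
more than $t$ elements.

\begin{ques} Which manifolds carry a Steiner system with finite blocks?
\end{ques}

Theorem \ref{main.thm} does not determine the homeomorphism type of $X$ when $t=2$.

\begin{ques} Can a manifold other than a projective space over
$\R, {\mathbb C}, {\mathbb H}$ or $\OO$ carry a compact 2-design?
\end{ques}

\section{Pencils of blocks}

From now on we fix a design as in Theorem \ref{main.thm}.
A {\it fibration} is a Serre fibration, an {\it equivalence} is a weak
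homotopy equivalence (denoted by $\simeq$) and cohomology is singular cohomology.

\begin{say}[Topological tools]\label{tools.say}
Besides the Serre spectral sequence and its usual consequences,
we need the following.
\begin{enumerate}
\item For a connected manifold $N$, the projection $F_{j+1}(N)\to F_j(N)$ is a
locally trivial bundle \cite{FN62}. Hence so is $Y_{j+1}\to Y_j$, with fiber
$B$ minus $j$ points.
\item Let $N$ be a metrizable space that is the base of a locally trivial
bundle with nonempty fibers whose total space is a manifold. Then $N$ is
separable and locally a retract of that manifold. So it is locally compact, locally
contractible and finite dimensional, hence a Euclidean neighborhood retract
(ENR); see \cite[IV.8]{Dol72}. In particular, its cohomology vanishes in high
degrees. Since $Y_t$ is a manifold, this applies to $M$ and to $Y_j$ for $j\leq t$.
\item Let $J\to P$ be a locally trivial bundle of $k$-manifolds over an ENR and
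$s$ a section. Then every neighborhood of $s(P)$ contains an open neighborhood $E$
such that $E\to P$ is an $\R^k$-bundle with zero section $s$. This is the
Kister--Mazur theorem \cite{Kis64, Hol67}.
\item A closed, simply connected manifold with the homology of a sphere is
homeomorphic to a sphere \cite{New66, Fre82, MT07}.
\item If $A_1\subset A_2\subset A_3\subset A_4$ and both $A_1\subset A_3$ and
$A_2\subset A_4$ are equivalences, then all these inclusions are equivalences.
\end{enumerate}
The connected components of $M$ are open and path connected by (2).
As $F_t(X)$ is connected, each of them gives a $t$-design.
Thus we may and do assume that $M$ is connected.
\end{say}

\begin{lem}\label{sphere.lem}
Let $N$ be a closed manifold of dimension $\geq 2$, $p\neq q$ two points and
$U\subset N\setminus\{q\}$ an open ball around $p$. If
$U\setminus\{p\}\subset N\setminus\{p,q\}$ is an equivalence then
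$N$ is a sphere.
\end{lem}

Proof. Write $N\setminus\{q\}$ as the union of $U$ and $N\setminus\{p,q\}$.
It is simply connected by van Kampen's theorem and acyclic by Mayer--Vietoris.
So $N$ is a simply connected homology sphere and (\ref{tools.say}.4) applies.\qed

\begin{lem}\label{gysin.lem}
Let $R$ be $\Z$ or a field. Let $S\to N$ be a fibration over a simply connected
space, with fiber $\simeq S^{k-1}$ and Euler class $y$, where $k\geq 2$.
Assume that $S$ has the $R$-cohomology of $S^{m-1}$ for some $m>k$ and that
$H^i(N,R)=0$ for $i\gg 0$. Then $k$ divides $m$ and
$$
H^*(N,R)=R[y]/\bigl(y^{m/k}\bigr).
$$
If $R=\Z$ then $k$ is even.
\end{lem}

Proof. By the Gysin sequence, multiplication by $y$ is injective on $H^i(N,R)$
for $i\neq m-k$ and surjective onto $H^j(N,R)$ for $0<j<m-1$. Since $y$ is
nilpotent, $m-k$ is a multiple of $k$, and the powers of $y$ give a basis in
degrees $\leq m-k$. A nonzero class of higher degree would not be killed by
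any power of $y$, so there is none. Finally, if $k$ is odd then $2y=0$. \qed

\begin{say}[Pencils]\label{pencil.say}
Fix distinct points $p_1,\dots,p_{t-1}\in X$ and set
$X^0:=X\setminus\{p_1,\dots,p_{t-1}\}$. The blocks through them
are parametrized by
$$
P:=e_{t-1}^{-1}(p_1,\dots,p_{t-1})\subset Y_{t-1}.
$$
Let $\pi:J\to P$ be the pull-back of $I\to M$. It comes with a map $e:J\to X$
and with disjoint sections $s_1,\dots,s_{t-1}$ such that $e^{-1}(p_i)=s_i(P)$.
The complement $J^0$ of these sections is the part of $Y_t$ lying over
$\{(p_1,\dots,p_{t-1})\}\times X^0$. Hence
$$
e:J^0\to X^0\qtq{is a finite covering.}
\eqno{(\ref{pencil.say}.1)}
$$
In particular $J^0$ is a manifold and $P$ is an ENR by (\ref{tools.say}.1--2).

Furthermore, $P$ is compact. If $t=2$, it is closed in the compact space $I$.
If $t\geq 3$, let $\Sigma\subset X^0$ be a small sphere that separates $p_1$ from $p_2$.
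Blocks are connected, so the compact set $e^{-1}(\Sigma)\subset J^0$ meets every
fiber of $J\to P$.

Now replace $P$ by any one of its connected components. All of the above
remains true. We call $J\to P$ a {\it pencil}.

By (\ref{tools.say}.3) there are disjoint open $\R^k$-bundles $E_i\subset J$
with zero sections $s_i$. We choose $E_i$ inside a compact neighborhood $W_i$ of
$s_i(P)$ that misses the other sections. Set $E_i^0:=E_i\setminus s_i(P)$.
\end{say}

\begin{lem}\label{local.lem}
Let $U$ be a sufficiently small open ball around $p_i$ and set
$U^0:=U\setminus\{p_i\}$. Then $V^0:=W_i\cap e^{-1}(U^0)$ is a finite covering
of $U^0$ and $V^0\subset E_i^0$ is an equivalence.
\end{lem}

Proof. We use concentric balls in a fixed chart.
The compact set $e(\partial W_i)$ does not contain $p_i$. Once $U$ misses it,
$V^0$ is open and closed in $e^{-1}(U^0)$, which gives the first claim.
Since $W_i$ is compact, the sets $V:=W_i\cap e^{-1}(U)$ form a neighborhood basis
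of $s_i(P)$ as $U$ shrinks. So we may assume that $V\subset E_i$, and then choose
a smaller bundle $E'$ and a smaller ball $U'$ such that
$$
V'^0\subset E'^0\subset V^0\subset E_i^0.
$$
Here $V'^0\subset V^0$ is an equivalence since $U'^0\subset U^0$ is.
On each fiber, $E'\subset E_i$ is an open embedding $\R^k\to\R^k$ that fixes
the origin. It induces an isomorphism on local homology, hence an equivalence of
$\R^k\setminus\{0\}$. Thus $E'^0\subset E^0_i$ is an equivalence, and we conclude
by (\ref{tools.say}.5).\qed

\begin{cor}\label{pencil.cor}
Assume that $k\geq 2$. Then
\begin{enumerate}
\item $V^0\to U^0$ is a homeomorphism and $E_i^0\simeq S^{n-1}$,
\item $P$ is $(k-1)$-connected,
\item $k$ is even and $n=kr$ for some $r\geq 2$, and
\item $H^*(P,R)=R[\epsilon_i]/(\epsilon_i^r)$ where $\epsilon_i$ is the Euler
class of $E_i$ and $R$ is $\Z$ or a field.
\end{enumerate}
\end{cor}

Proof. $E_i^0$ is connected, hence so is $V^0$. Since $n\geq 3$, $U^0$ is simply
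connected. This proves (1). We get a fibration $S^{k-1}\to S^{n-1}\to P$ up to
equivalence. Its homotopy sequence gives (2) and Lemma \ref{gysin.lem} gives
the rest.\qed

\section{One dimensional blocks}

For curves it is enough to count ends.

\begin{prop}\label{curves.prop}
If $k=1$ then $t\leq 3$ and {\rm (\ref{main.thm}.1)} or {\rm (\ref{main.thm}.3)} holds.
\end{prop}

Proof. The fibers of $J^0\to P$ are finite unions of open intervals. The pairs
consisting of such an interval and an orientation of it form a finite covering of $P$.
Let $Q$ be one of its connected components and $C\to Q$ the tautological bundle
of oriented intervals. A convex combination of increasing homeomorphisms onto $\R$
is another one, so a partition of unity gives a trivialization $C\cong Q\times\R$.
Thus $C$ has 2 ends, and $C\to X^0$ is a finite covering.

Therefore $X^0$ has at most 2 ends. Each $p_i$ contributes one, and there is a
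further end if $X$ is not compact. So $t\leq 3$, and $X$ is compact if $t=3$.
If $t=2$ then $X=e(I)$ is compact by assumption.

The preimage in $C$ of the union of small punctured balls around the $p_i$
consequently has exactly 2 components. As the balls shrink, one of these runs
through a neighborhood basis of the end $+\infty$. So do the sets
$Q\times(a,\infty)$. By (\ref{tools.say}.5), the inclusion of this component
into $C$ is an equivalence.

If $n=2$ we get that $C\simeq S^1$, hence $\chi(X^0)=0$ and $\chi(X)=t-1$. Thus $X\cong S^2$ for $t=3$
and $X\cong \R\PP^2$ for $t=2$. If $n\geq 3$ then $C\to X^0$ extends to a covering
$X'\to X$ with exactly 2 points over $\{p_1,\dots,p_{t-1}\}$. Its degree is
$2/(t-1)$ and $X'\cong S^n$ by Lemma \ref{sphere.lem}.

We still have to exclude $B\cong\R$ when $t=3$. In this case the 2 ends of $C$ lie over
$p_1$ and $p_2$. Since $P$ and $Q$ were arbitrary components, each of the intervals into
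which $p_1,p_2$ cut a block has one end tending to $p_1$ and the other to $p_2$.
Apply this to a block $e:\R\to X$ and $p_1=e(a)$, $p_2=e(b)$ where $a<b$.
The interval $(b,\infty)$ shows that $e(x)\to e(a)$ as $x\to\infty$.
This cannot hold for every $a$. \qed

\section{Sections of a pencil}

In the rest of the paper $k\geq 2$. The next result is the main step;
it shows in particular that $t\leq 3$.

\begin{prop}\label{sections.prop}
We have $(t-1)\cdot|\pi_1(B)|\leq 2$. If equality holds then the universal cover
$\tilde B$ is homeomorphic to $S^k$.
\end{prop}

Proof. Since $P$ is simply connected and $J\to P$ has a section,
$\pi_1(B)\to\pi_1(J)$ is an isomorphism. So the universal cover $\tilde J$ is a
fibration over $P$ with fiber $\tilde B$. The $s_i$ lift to $(t-1)\cdot|\pi_1(B)|$
pairwise disjoint sections $\sigma_1,\sigma_2,\dots$.

Take cohomology with coefficients in a field $K$. By (\ref{pencil.cor}.2), the
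columns $1,\dots,k-1$ of the Serre spectral sequence of $\tilde J\to P$ are zero.
No differential hits the bottom row because there is a section. This has two
consequences.
\begin{enumerate}
\item $H^j(\tilde J)\to H^j(\tilde B)$ is surjective for $j<k$.
\item If $v\in H^k(\tilde J)$ vanishes on $\tilde B$ then it is pulled back from $P$.
Hence $\sigma_a^*v$ does not depend on $a$.
\end{enumerate}
The $E_i$ are simply connected, so they lift to neighborhoods of the $\sigma_a$.
Let $u_a\in H^k(\tilde J)$ be the image of the Thom class of the neighborhood of
$\sigma_a$. By (\ref{pencil.cor}.4),
$$
\sigma_a^*u_a\neq 0\qtq{and}\sigma_b^*u_a=0\qtq{for} b\neq a.
$$
The restriction of $u_a$ to $\tilde B$ is the class of a point, so it generates
$H^k(\tilde B)$. This group is $K$ if $\tilde B$ is compact and $0$ otherwise.

If there are at least 3 sections, choose $c\in K$ such that $v:=u_1-cu_2$ vanishes on
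$\tilde B$. Then $\sigma_1^*v\neq 0=\sigma_3^*v$, contradicting (2).

Assume next that there are 2 sections. If $\tilde B$ is not compact then $v:=u_1$
contradicts (2). So $\tilde B$ is compact. Suppose that $H^j(\tilde B)\neq 0$ for some
$0<j<k$. By Poincar\'e duality and (1), there are $\alpha\in H^j(\tilde J)$ and
$\beta\in H^{k-j}(\tilde J)$ such that $v:=u_1-\alpha\beta$ vanishes on $\tilde B$.
Since $H^j(P)=0$, the product $\alpha\beta$ vanishes on both sections. Thus
$\sigma_1^*v\neq 0=\sigma_2^*v$, again contradicting (2).

As $K$ was arbitrary, $\tilde B$ is a homology sphere, hence a sphere by
(\ref{tools.say}.4).\qed

\medskip
We call the design {\it spherical} if equality holds in Proposition
\ref{sections.prop}. This means that either $t=3$ and $\pi_1(B)=1$, or $t=2$ and
$\pi_1(B)=\Z/2$.

\begin{cor}\label{global.cor}
The spaces $B$, $J$ and $X$ are compact, $e:J^0\to X^0$ is a homeomorphism and
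$\pi_1(B)\to\pi_1(X)$ is an isomorphism. If the design is spherical then the
universal cover $\tilde X$ is homeomorphic to $S^n$.
\end{cor}

Proof. $B$ is compact by assumption if $t=2$ and by Proposition \ref{sections.prop}
if $t=3$. Hence $J$ and $X=e(J)$ are compact. For a small ball $U$ around $p_1$ we
then have $e^{-1}(U)\subset W_1$, so the covering (\ref{pencil.say}.1) has degree 1
by (\ref{pencil.cor}.1).

The $E_i$ and the $E_i^0$ are simply connected, so $\pi_1(J^0)=\pi_1(J)$ by
van Kampen's theorem. Also $\pi_1(X^0)=\pi_1(X)$ since $n\geq 3$. Thus
$\pi_1(B)=\pi_1(J)=\pi_1(X)$.

In the spherical case, $\tilde J$ minus its 2 sections is therefore $\tilde X$
minus 2 points. It fibers over $P$ with fiber $S^k$ minus 2 points.
The inclusion of a lift of $E_1^0$ into it is an equivalence on the fibers,
hence an equivalence. Now apply Lemmas \ref{local.lem} and \ref{sphere.lem}.\qed

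\section{Spherical designs}\label{sph.sec}

Here we prove that a spherical design has $k=2$ and $r=3$. The prime 2 bounds
$r$ from below and the odd primes bound it from above.

\begin{say}[Three fibrations]\label{fib.say}
Let $\tilde F_j\subset \tilde X^j$ be the preimage of $F_j(X)$ and
$\tilde Y_j:=Y_j\times_{F_j(X)}\tilde F_j$. (If $t=3$ then $\tilde X=X$ and the
tildes can be ignored.) Set
$$
Z:=\tilde F_{t-1}\qtq{and} N:=\tilde Y_{t-1}.
$$
Being a finite covering of $Y_{t-1}$, the space $N$ is an ENR.

Either $Z=F_2(S^n)$ or $Z=S^n$, so the first coordinate gives an equivalence
$Z\to S^n$. The fiber of the fibration $\tilde F_t\to Z$ is $S^n$ minus 2 points,
one of which is the first coordinate $x_1$. Put the round metric on $S^n$ and
consider the sphere around $x_1$ whose radius is half the distance between the 2 points.
This shows that $\tilde F_t\to Z$ is fiberwise equivalent to the pull-back of the
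unit tangent bundle of $S^n$. Since $n$ is even,
\begin{enumerate}
\item the Euler class of $\tilde F_t\to Z$ is twice a generator of $H^n(Z,\Z)$.
\end{enumerate}

Since $M$ is path connected, the preimage of every block in $\tilde X$ is a copy of
$\tilde B\cong S^k$. Thus $N\to M$ is a fibration with fiber $\simeq S^k$ and
$\tilde Y_t\to N$ is a fibration with fiber $\simeq S^{k-1}$.
In particular $\tilde Y_t$ is connected. It is a covering of degree $\lambda$ of
the simply connected space $\tilde F_t$. Hence
$$
\lambda=1\qtq{and}\tilde Y_t=\tilde F_t.
$$

Next we check that $N\to Z$ is a fibration. Take a map from a cube to $N$ and a
homotopy of its image in $Z$. The map lifts to $\tilde Y_t$ since $\tilde Y_t\to N$ is a
surjective fibration. Then the homotopy lifts to $\tilde Y_t=\tilde F_t$, and we
project this lift to $N$.

The fiber of $N\to Z$ is $e_{t-1}^{-1}(p_1,\dots,p_{t-1})$. Since $\lambda=1$, this is
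connected, so it equals $P$. Therefore $N$ is simply connected and
$\tilde Y_t\to N$ has an Euler class $y\in H^k(N,\Z)$. The argument for (1),
applied to $\tilde B$ in place of $\tilde X$, shows that
\begin{enumerate}\setcounter{enumi}{1}
\item on a fiber of $N\to M$, the class $y$ is twice a generator.
\end{enumerate}
The part of $\tilde Y_t$ over $P$ is $S^n$ minus 2 points. By Lemma \ref{gysin.lem},
the classes $1,y,\dots,y^{r-1}$ restrict to a basis of the cohomology of $P$.
By the Leray--Hirsch theorem, for every field $K$,
\begin{enumerate}\setcounter{enumi}{2}
\item $H^*(N,K)$ is free over $H^*(Z,K)=H^*(S^n,K)$ with basis $1,y,\dots,y^{r-1}$.
\end{enumerate}
\end{say}

\begin{lem}\label{two.lem} For a spherical design, $2r\geq k+3$.
\end{lem}

Proof. Use $\FF_2$ coefficients. Let $w\in H^{k+1}(M)$ be the Euler class of $N\to M$.
Since $M$ is an ENR, there is a largest $a\geq 0$ such that $w^a\neq 0$. By the
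Gysin sequence, $w^a$ lies in the image of integration along the fibers
$$
H^{a(k+1)+k}(N)\to H^{a(k+1)}(M).
$$
For $a=0$ this map is zero by (\ref{fib.say}.2--3), so $a>0$.
By (\ref{fib.say}.3), the cohomology of $N$ lives in degrees $0,k,2k,\dots,(2r-1)k$.
Hence $k$ divides $a$, and
$$
(2r-1)k\geq a(k+1)+k\geq k(k+2).\qed
$$

\begin{lem}\label{odd.lem} For a spherical design, $r\leq 3$.
\end{lem}

Proof. Suppose that $r\geq 4$. Whichever of $r-1$, $r-2$ is odd is at least 3 and is
relatively prime to $r$. So there is an odd prime $\ell<r$ that does not divide $r$.

By (\ref{fib.say}.1), $\tilde F_t$ has the $\FF_\ell$-cohomology of $S^{2n-1}$.
Lemma \ref{gysin.lem}, applied to $\tilde F_t\to N$, gives that
$$
H^*(N,\FF_\ell)=\FF_\ell[y]/(y^{2r}).
$$
By (\ref{fib.say}.3), $H^n(Z,\FF_\ell)$ injects into this ring, hence $y^r$ is pulled
back from $Z\simeq S^n$. Thus the total reduced power $\St=\sum_i\St^i$ fixes $y^r$.

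On the other hand, $\St^{k/2}y=y^\ell\neq 0$. So we can write
$$
\St(y)=y\bigl(1+cy^d+\mbox{higher terms}\bigr)
\qtq{where} c\neq 0 \qtq{and} 1\leq d\leq \ell-1.
$$
Since $\St$ is multiplicative, $\St(y^r)=y^r+rc\,y^{r+d}+\cdots$. Here $rc\neq 0$ and
$r+d<2r$, a contradiction.\qed

\medskip
As $k$ is even, Lemmas \ref{two.lem} and \ref{odd.lem} force $k=2$ and $r=3$.
Thus $\tilde B\cong S^2$ and $\tilde X\cong S^6$. This is (\ref{main.thm}.2) if $t=3$
and (\ref{main.thm}.4) if $t=2$.

\section{Simply connected 2-designs}

We are left with the case $t=2$ and $\pi_1(B)=1$. Then $X$ is simply connected by
Corollary \ref{global.cor}, and so is $F_2(X)$. Since $Y_2$ is connected,
$\lambda=1$ and $Y_2=F_2(X)$. We drop the index from $p_1,s_1,E_1$ and $\epsilon_1$.

\begin{say}[The possible values of $k$]\label{k.say}
In the fibration $S^{k-1}\to S^{n-1}\to P$ the inclusion of the fiber is null homotopic.
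So $S^{k-1}$ is a homotopy retract of the loop space of $P$, hence an $H$-space;
cf.\ \cite{SW55}. By \cite{Ada60}, a positive dimensional sphere is an $H$-space only
in dimensions $1,3,7$. Thus $k\in\{2,4,8\}$.

If a space has no $\FF_3$-cohomology in degree 20, then every class $z$ of degree 8
satisfies
$$
z^3=\St^4z=\St^1\St^3z=0 \pmod 3.
\eqno{(\ref{k.say}.1)}
$$
Applying this to $P$ shows that $r\leq 3$ if $k=8$.
\end{say}

\begin{say}[Cohomology of $X$]\label{cohX.say}
Fix a field $K$ and let $f_T(x)$ denote the Poincar\'e series of a space $T$ over $K$.
Let $u\in H^k(J,\Z)$ be the image of the Thom class of $E$.
By (\ref{sections.prop}.1), and using $u$ in degree $k$, the restriction
$H^*(J)\to H^*(B)$ is onto. Hence $f_J=f_Pf_B$.

By Corollary \ref{global.cor}, $X$ is obtained from $J$ by contracting $s(P)$ to a point.
Both are compact ENRs, so $e^*$ identifies the reduced cohomology of $X$, with any
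coefficients, with $\ker s^*\subset H^*(J)$. Therefore $H^*(X)\to H^*(B)$ is onto and
$$
f_X=1-f_P+f_Pf_B\qtq{where} f_P=1+x^k+\cdots+x^{k(r-1)}.
\eqno{(\ref{cohX.say}.1)}
$$
Set $h:=u-\pi^*\epsilon$. Since $s^*h=0$, we can view $h$ as a class on $X$.
It vanishes on $E$, so $uh=0$. Thus $h^2=-\pi^*\epsilon\cdot h$ and
$$
h^i=\pm\pi^*\epsilon^{i-1}\cdot h\neq 0\qtq{for} 1\leq i\leq r.
\eqno{(\ref{cohX.say}.2)}
$$

The classes pulled back from $X$ restrict onto the cohomology of the fibers of each of
the bundles $I\to M$, $Y_2\to I$ and $F_2(X)\to X$. (For the last two, pull back
by the second point.) Computing the cohomology of $Y_2=F_2(X)$ by Leray--Hirsch
in two ways gives
$$
f_M\,f_B\,(f_B-x^k)=f_X\,(f_X-x^n).
$$
By (\ref{cohX.say}.1), $f_X-x^n=f_P(f_B-x^k)$, hence
$$
f_Mf_B=f_Xf_P.
\eqno{(\ref{cohX.say}.3)}
$$
In particular $f_M$ is a polynomial.
\end{say}

\begin{lem}\label{betti.lem}
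Either $B\cong S^k$, or $k\in\{4,8\}$ and $f_B=1+x^{k/2}+x^k$ over $\Q$.
\end{lem}

Proof. For $k=2$ this is clear. By (\ref{cohX.say}.1) and (\ref{cohX.say}.3),
$f_B$ divides $f_P(f_P-1)$, hence it divides
$$
\frac{x^{kr}-1}{x^k-1}\cdot\frac{x^{k(r-1)}-1}{x^k-1}.
$$
All the roots of this polynomial are simple and lie on the unit circle.

If $k=4$ then $f_B=1+b_2x^2+x^4$, and we conclude that $b_2\leq 1$.
If $k=8$ then $r\leq 3$, so $f_B$ is a monic divisor of degree 8 of
$$
(1+x^8)(1+x^4+x^8)(1-x^4+x^8).
$$
The outer factors are cyclotomic, hence irreducible, and the last one has a negative
coefficient. So $f_B$ is one of the first two factors.

Thus, for every $K$, $f_B$ is $1+x^k$ or $1+x^{k/2}+x^k$. The Euler characteristic
tells these apart, so the same alternative holds for all $K$. In the first case
$B\cong S^k$ by (\ref{tools.say}.4).\qed

\begin{lem}\label{noplanes.lem}
The second alternative of Lemma \ref{betti.lem} does not occur.
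\end{lem}

Proof. Assume that it does. Take $K=\Q$ and set $d:=k/2$, an even number.
By (\ref{cohX.say}.1), $f_X=1+x^d+\cdots+x^{2rd}$. Let $z$ generate $H^d(X)$.
Then $z^2$ is nonzero on $B$ by Poincar\'e duality, so it is a nonzero multiple of $h$.
By (\ref{cohX.say}.2),
$$
H^*(X)=\Q[z]/(z^{2r+1}).
$$
Let $a,b\in H^d\bigl(F_2(X)\bigr)$ be the pull-backs of $z$ by the two projections.
The $a^ib^j$ with $i\leq 2r$ and $j\leq 2r-1$ form a basis of $H^*\bigl(F_2(X)\bigr)$.
So $a,b$ satisfy no relation of polynomial degree $<2r$. The class of the diagonal
of $X\times X$ vanishes on $F_2(X)$, which gives the relation
$$
g(a,b):=\textstyle{\sum_{i=0}^{2r}}\ a^ib^{2r-i}=0.
$$

Now use the projection to $M$. By Leray--Hirsch, $H^*(I)$ is free over $H^*(M)$ with
basis $1,a,a^2$, and $H^*(Y_2)$ is free over $H^*(M)$ with basis
$$
a^ib^j\qtq{where} 0\leq i\leq 2,\ 0\leq j\leq 1.
\eqno{(\ref{noplanes.lem}.1)}
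$$
By (\ref{cohX.say}.3), $H^d(M)=0$. Hence there are $c_i\in H^{id}(M)$ such that
$$
a^3+c_2a+c_3=0\qtq{and} b^3+c_2b+c_3=0.
$$
On $Y_2=F_2(X)$ the $c_i$ are forms of degree $i$ in $a,b$, and there are no relations
of degree $3<2r$. Solving the two equations we get that
$$
c_2=-(a^2+ab+b^2)\qtq{and} c_3=ab(a+b).
$$
These formulas show that the monomials (\ref{noplanes.lem}.1) generate the polynomial
ring $\Q[a,b]$ as a module over its subring $\Q[c_2,c_3]$. Write
$g=\sum g_{ij}a^ib^j$ with $g_{ij}\in\Q[c_2,c_3]$ homogeneous of degree $2r-i-j$.
Since (\ref{noplanes.lem}.1) is a basis over $H^*(M)$, every $g_{ij}$ vanishes in
cohomology. For $(i,j)\neq(0,0)$ its degree is $<2r$, so it is the zero polynomial.
Therefore $g\in\Q[c_2,c_3]$.

Both $c_2$ and $c_3$ are invariant under $(a,b)\mapsto(a,-a-b)$, hence so is $g$.
This implies that
$$
2r+1=g(1,1)=g(1,-2)=\tfrac13\bigl(2^{2r+1}+1\bigr),
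$$
which is false for $r\geq 2$.\qed

\begin{say}[Proof of (\ref{main.thm}.5--6)]
By Lemmas \ref{betti.lem} and \ref{noplanes.lem}, $B\cong S^k$. So $H^*(J,\Z)$ is
free over $H^*(P,\Z)$ with basis $1,h$, and $\ker s^*=H^*(P,\Z)\cdot h$.
By (\ref{pencil.cor}.4) and (\ref{cohX.say}.2),
$$
H^*(X,\Z)=\Z[h]/(h^{r+1}).
$$
If $k=8$ then (\ref{k.say}.1), applied to $X$, shows that $r=2$. \qed
\end{say}

Together with Proposition \ref{curves.prop} and Section \ref{sph.sec}, this
proves Theorem \ref{main.thm}.

\end{document}
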